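\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Random potential scattering for biharmonic waves]{A short proof of uniqueness in inverse random potential scattering for biharmonic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang showed that backscattered biharmonic waves determine the correlation strength of a rough Gaussian potential in two and three dimensions. We give a short proof for their whole range of roughness and damping. One estimate, which rests on the $L^1$ norm of the truncated fundamental solution, controls all multiple scattering in both dimensions. Neither unique continuation nor an analysis of the second Born term is needed, and the single-realization formula extends to lossy media. The original statement needs two corrections. Its constant has to be changed, and without damping the second moment of the data can be infinite, so that the formula in the mean requires a truncation in that case.
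\end{abstract}

\maketitle

\section{Introduction}

Flexural waves in a thin plate obey a fourth order equation, and a load that varies irregularly on small scales is naturally modeled by a random field. The aim of a scattering experiment is then to recover a statistical parameter of the load. Li and Wang \cite{LW} obtained a uniqueness theorem of this kind. The purpose of this paper is to prove it by simpler means.

Let $d\in\{2,3\}$. For a wavenumber $k>0$ and a damping coefficient $\sigma\ge0$, the field of a point source at $x$ solves
\begin{equation}\label{eq:model}
\Delta^2u-\kappa^4u+\rho u=-\delta_x\quad\text{in }\mathbb R^d,\qquad \kappa^4=k^2+{\rm i}\sigma k,
\end{equation}
where $0\le\arg\kappa<\pi/8$, together with the radiation conditions
\begin{equation}\label{eq:rad}
(\partial_r-{\rm i}\kappa)u=o(r^{-\frac{d-1}2}),\quad(\partial_r-{\rm i}\kappa)\Delta u=o(r^{-\frac{d-1}2}),\qquad r=|z|\to\infty.
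\end{equation}
The datum $u^s(x,k)$ is the value at the source point of the scattered field, that is, of $u$ minus the solution for $\rho=0$. We write $\tau=\Re\kappa$. The map $k\mapsto\tau$ is an increasing bijection of $(0,\infty)$, and $\Im\kappa$ is bounded and tends to zero as $k\to\infty$.

\begin{assumption}\label{as}
The potential $\rho$ is a real centered Gaussian random distribution supported in $\overline D$, where $D$ is a bounded domain. Its covariance operator $Q$ is a classical pseudo-differential operator with principal symbol $\mu(z)|\xi|^{-m}$, where $m\in(d-1,d]$ and $0\le\mu\in C_0^\infty(D)$.
\end{assumption}

The inverse problem asks for the strength $\mu$. This model, and the method of averaging the leading Born term over frequencies, are due to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who treated the planar Schr\"odinger equation. Far-field data were studied in \cite{CHL}, elastic waves in \cite{LLW}, and stability in \cite{WXZ}. The proof in \cite{LW} follows the same scheme. It requires a unique continuation principle for rough potentials, resolvent and product estimates in fractional $L^p$ Sobolev spaces, a fourth moment analysis of the second Born term, and several truncations of the Hankel function. The covariance asymptotics and the ergodic argument are imported from other papers.

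The closest later work is that of Li, Li, Wang and Yang \cite{LLWY} on far-field data for lossless polyharmonic equations. At large wavenumbers they avoid unique continuation and bound the residual of the Born series by operator norms, relying on the fractional Sobolev estimates just mentioned. We share this strategy but do not need those estimates. About the paths of $\rho$ we use only that they lie in $H^{-\gamma}$ for some $\gamma<\frac12$. In the usual semiclassical norm on $H^2$ (see \cite{Z}), the algebra property and the inequality $|\hat f|\le\|f\|_{L^1}$ then dispose of every Born term after the first. The first term is computed by applying $Q$ to an approximate eigenfunction of the Laplacian. The result is the following.

\begin{theorem}\label{tm:main}
Let $\rho$ satisfy Assumption \ref{as}, let $\sigma\ge0$, and let $U$ be a nonempty open set at a positive distance from $D$. For $x\in U$ put
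\[
T_d(x)=\frac1{2^{m+8}(2\pi)^{2(d-1)}}\int_D\frac{\mu(z)}{|x-z|^{2(d-1)}}\,dz.
\]
Almost surely, \eqref{eq:model}--\eqref{eq:rad} has a unique solution in $H^2_{loc}(\mathbb R^d)$ for every $\tau\ge1$. Moreover:
\begin{itemize}
\item[(i)] If $\sigma>0$, then
\begin{equation}\label{eq:mean}
\lim_{K\to\infty}\frac1K\int_1^K\tau^{m+14-2d}\,\mathbb E|u^s(x,k)|^2\,d\tau=T_d(x).
\end{equation}
If $\sigma=0$, the same holds with $\min\{|u^s|^2,1\}$ in place of $|u^s|^2$.
\item[(ii)] For every $\sigma\ge0$,
\begin{equation}\label{eq:path}
\lim_{K\to\infty}\frac1K\int_1^K\tau^{m+14-2d}|u^s(x,k)|^2\,d\tau=T_d(x)\quad\mathbb P\text{-a.s.}
\end{equation}
For $\sigma=0$, where $\tau=k^{1/2}$, this reads
\[
\lim_{K\to\infty}\frac1{2K}\int_1^{K^2}k^{\frac{m+13}2-d}|u^s(x,k)|^2\,dk=T_d(x)\quad\mathbb P\text{-a.s.}
\]
\item[(iii)] The values $\{T_d(x)\}_{x\in U}$ determine $\mu$.
\end{itemize}
\end{theorem}

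In \cite[Theorem 1.1]{LW}, the set $U$ is bounded and convex, and (ii) is asserted only for $\sigma=0$. In two other respects our statement differs because the original one is incorrect.

First, the constant given there is $8^{-4}\pi^{-4(d-2)}$. It omits the factor $2^{-m}$, which arises because backscattering probes $\rho$ at frequency $2\tau$. For $d=2$ it also omits a factor $(2/\pi)^2$ from the Hankel asymptotics.

Second, \eqref{eq:mean} is asserted there for $\sigma=0$ without truncation. Proposition \ref{pr:counter} gives a potential satisfying Assumption \ref{as} for which the left side is infinite. That example has $\mu=0$. We do not decide whether the additional hypothesis $\mu\not\equiv0$ would make the truncation unnecessary. The argument of \cite{LW} does not decide it either, since it bounds the residual only above a random threshold frequency. With the expectation restricted to that regime, the untruncated formula holds for every $\sigma\ge0$; see \eqref{eq:good}.

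Throughout, $\langle\cdot,\cdot\rangle$ is the bilinear pairing, $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$, and $\|f\|_{H^\ell}=\|(1-\Delta)^{\ell/2}f\|$. Constants implied by $\lesssim$ depend neither on $k$ nor on the realization. We fix $x\in U$ and a real $\zeta\in C_0^\infty(\mathbb R^d\setminus\{x\})$ equal to one near $\overline D$. We also fix
\[
\beta=\frac{7-d}2,\quad\alpha=\frac m2+2\beta,\quad\epsilon=\frac{m-d+1}6,\quad\gamma=\frac12-2\epsilon.
\]
Then $2\alpha=m+14-2d$, $0<\gamma<\frac12$, and
\begin{equation}\label{eq:exp}
m+2\gamma>d,\qquad\frac d2+\gamma-\beta\le-2\epsilon,\qquad\frac m2+2\gamma-\beta\le-\epsilon.
\end{equation}

Section \ref{sec:pre} collects the basic estimates, and section \ref{sec:LS} applies them to the Lippmann--Schwinger equation. Section \ref{sec:emb} deals with embedded eigenvalues, which are overlooked in \cite{LW}. It matters only for $\sigma=0$ and a bounded range of frequencies. Theorem \ref{tm:main} is proved in section \ref{sec:inv}, and section \ref{sec:con} contains closing remarks.

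\section{Preliminaries}\label{sec:pre}

This section provides the estimates for the fundamental solution, the potential, and the integral operators built from them.

\subsection{The fundamental solution}

The outgoing solution of $(\Delta^2-\kappa^4)\Phi=-\delta_0$ is
\begin{equation}\label{eq:Phi}
\Phi(z)=\begin{cases}
-\dfrac{\rm i}{8\kappa^2}\big(H_0^{(1)}(\kappa|z|)-H_0^{(1)}({\rm i}\kappa|z|)\big),&d=2,\\[2mm]
-\dfrac1{8\pi\kappa^2|z|}\big(e^{{\rm i}\kappa|z|}-e^{-\kappa|z|}\big),&d=3.
\end{cases}
\end{equation}
We call its two terms the Helmholtz part and the evanescent part.

\begin{lemma}\label{lm:Phi}
For $\tau>0$ we have $\Phi(z)=\tau^{-\beta}e^{{\rm i}\tau|z|}a_\tau(z)$, where
\[
|a_\tau(z)|\lesssim|z|^{-\frac{d-1}2},\qquad\lim_{\tau\to\infty}|a_\tau(z)|=\tfrac14(2\pi|z|)^{-\frac{d-1}2}.
\]
Outside any neighborhood of the origin, each derivative of $a_\tau$ is bounded uniformly in $\tau$.
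\end{lemma}

\begin{proof}
With $r=|z|$, formula \eqref{eq:Phi} has the form $\Phi=\kappa^{-\beta}r^{-\frac{d-1}2}e^{{\rm i}\kappa r}A(\kappa r)$. In the sector $|\arg w|<\pi/6$ the function $A(w)$ is holomorphic and bounded, and $|A(w)|\to\frac14(2\pi)^{-\frac{d-1}2}$ as $w\to\infty$. This is evident for $d=3$. For $d=2$ it holds because $H_0^{(1)}(w)$ has a logarithmic singularity at zero and is asymptotic to $(2/\pi w)^{1/2}e^{{\rm i}(w-\pi/4)}$ at infinity for $-\pi<\arg w<2\pi$ \cite[9.1.8, 9.2.3]{AS}. Cauchy's estimates give $|\partial_r^j[A(\kappa r)]|\lesssim r^{-j}$. Hence $a_\tau=(\tau/\kappa)^\beta r^{-\frac{d-1}2}e^{-r\Im\kappa}A(\kappa r)$ has the stated properties.
\end{proof}

\subsection{The random potential}

Let $X$ be the Hilbert space of real distributions in $H^{-\gamma}(\mathbb R^d)$ supported in $\overline D$, and put $N=\|\rho\|_X$.

\begin{lemma}\label{lm:rho}
All moments of $N$ are finite.
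\end{lemma}

\begin{proof}
Since $Q$ has order $-m$, we have $\mathbb E|\langle\rho,f\rangle|^2=\langle Qf,\bar f\rangle\lesssim\|f\|_{H^{-m/2}}^2$. The choice $f(z)=\zeta(z)e^{-{\rm i}z\cdot\xi}$ gives $\mathbb E|\hat\rho(\xi)|^2\lesssim(1+|\xi|)^{-m}$. As $\hat\rho(\xi)$ is Gaussian, Minkowski's inequality and \eqref{eq:exp} yield, for each $p\ge1$,
\[
(\mathbb EN^{2p})^{1/p}\lesssim\int_{\mathbb R^d}(1+|\xi|)^{-2\gamma-m}\,d\xi<\infty.\qedhere
\]
\end{proof}

\subsection{Integral operators}

Choose an open ball $B\supset\overline D$ and $\chi\in C_0^\infty(\mathbb R^d)$ with $\chi=1$ on $B-B$. For $q\in X$ define
\[
\Psi=\chi\Phi,\qquad\mathcal Hf=\Psi*f,\qquad\mathcal K_qv=\mathcal H(qv),\qquad\phi=\zeta\,\Phi(\cdot-x).
\]
If $f$ is supported in $\overline D$, then $\mathcal Hf=\Phi*f$ in $B$. With $h=1+\tau$, we equip $H^{\pm2}(\mathbb R^d)$ with the mutually dual norms
\[
\|f\|_\pm=\|(1-h^{-2}\Delta)^{\pm1}f\|.
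\]
The norm $\|f\|_+$ is equivalent to $\sum_{|j|\le2}h^{-|j|}\|\partial^jf\|$, uniformly in $h$.

\begin{lemma}\label{lm:op}
Let $q\in X$ and $\tau>0$.
\begin{itemize}
\item[(i)] $\|\mathcal Hf\|_+\lesssim\tau^{-\beta}\|f\|_-$.
\item[(ii)] The operator $\mathcal K_q$ is compact on $H^2$, and there is a constant $C_0$ such that
\[
\|\mathcal K_qv\|_+\le C_0\|q\|_X\max\{\tau^{-2\epsilon},\tau^{-\beta}\}\|v\|_+.
\]
\item[(iii)] If $\tau\ge1$, then $\|\phi\|_+\lesssim\tau^{-\beta}$ and $\|q\phi\|_-\lesssim\tau^{\gamma-\beta}\|q\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\Delta^2\Psi=\kappa^4\Psi-\delta_0+[\Delta^2,\chi]\Phi$. The commutator has order three and its coefficients vanish near the origin. Lemma \ref{lm:Phi} therefore gives $\|\Psi\|_{L^1}\lesssim\tau^{-\beta}$ and $\|[\Delta^2,\chi]\Phi\|_{L^1}\lesssim h^3\tau^{-\beta}$. Taking Fourier transforms, we get
\[
(h^4+|\xi|^4)|\hat\Psi(\xi)|\lesssim h^4\tau^{-\beta}+1\lesssim h^4\tau^{-\beta},
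\]
which is (i).

(ii) From $(1+h^{-2}|\xi|^2)^{-1}\le(1+h^{-2}|\xi|^2)^{-\gamma/2}\le h^\gamma(1+|\xi|^2)^{-\gamma/2}$ we obtain $\|q\|_-\le h^\gamma\|q\|_X$, so that
\begin{equation}\label{eq:prod}
|\langle qv,w\rangle|=|\langle q,vw\rangle|\le h^\gamma\|q\|_X\|vw\|_+.
\end{equation}
The space $H^2$ is an algebra for $d\le3$, and a dilation gives $\|vw\|_+\lesssim h^{d/2}\|v\|_+\|w\|_+$. Thus $\|qv\|_-\lesssim h^{d/2+\gamma}\|q\|_X\|v\|_+$, and the bound follows from (i) and \eqref{eq:exp}. The same estimate shows that multiplication by $q$, as a map $H^2\to H^{-2}$, is a norm limit of multiplications by test functions. Hence it is compact.

(iii) Lemma \ref{lm:Phi} gives $|\partial^j\phi|\lesssim\tau^{|j|-\beta}$. Hence $\|\phi\|_+\lesssim\tau^{-\beta}$ and, by the Leibniz rule, $\|\phi w\|_+\lesssim\tau^{-\beta}\|w\|_+$. Now take $v=\phi$ in \eqref{eq:prod}.
\end{proof}

The functions $\Psi$ and $[\Delta^2,\chi]\Phi$ are holomorphic in $\kappa$, with values in $L^1$, for $|\arg\kappa|<\pi/6$. So $\mathcal K_q$ is a holomorphic family of compact operators on $H^2$ in this sector.

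\section{The Lippmann--Schwinger equation}\label{sec:LS}

We now reduce the scattering problem to an equation in $H^2$ and estimate the multiple scattering.

\subsection{Well-posedness}

A function $u\in H^2_{loc}$ solves \eqref{eq:model}--\eqref{eq:rad} if and only if $u=\Phi(\cdot-x)+\Phi*(\rho u)$. Sufficiency is clear. For necessity, let $w$ be the difference of the two sides. Then $w_\pm=\Delta w\pm\kappa^2w$ are entire solutions of $\Delta w_\pm=\pm\kappa^2w_\pm$ that satisfy the Sommerfeld condition. Their spherical harmonic coefficients are multiples of $r^{1-d/2}I_\nu(\kappa r)$ or $r^{1-d/2}J_\nu(\kappa r)$, which violate that condition. Hence $w_\pm=0$ and $w=0$.

Only the values of $u$ near $\overline D$ enter $\rho u$, and there $u$ agrees with $v=\phi+\mathcal H(\rho u)$. The problem is therefore equivalent to the first of the equations
\begin{equation}\label{eq:LS}
(I-\mathcal K_\rho)v=\phi\quad\text{in }H^2,\qquad u^s(x,k)=\langle\rho\phi,v\rangle,
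\end{equation}
and the second gives the datum. In the same way, if $v\ne0$ and $v=\mathcal K_qv$, then $\psi=\Phi*(qv)$ equals $v$ in $B$ and is a nonzero solution of
\begin{equation}\label{eq:hom}
(\Delta^2+q-\kappa^4)\psi=0.
\end{equation}

\begin{lemma}\label{lm:lossy}
If $q\in X$ and $0<\arg\kappa<\pi/6$, then $I-\mathcal K_q$ is invertible. If $\sigma>0$ and $\tau\ge1$, then $|u^s(x,k)|\lesssim(\tau+N)^5$.
\end{lemma}

\begin{proof}
Here $\Phi$ decays exponentially, so the function $\psi$ in \eqref{eq:hom} lies in $H^2$. Pairing with $\bar\psi$ gives $\Im(\kappa^4)\|\psi\|^2=0$, which is impossible. The Fredholm alternative proves the first claim.

The scattered field $w=\Phi*(\rho v)\in H^2$ solves $(\Delta^2-\kappa^4+\rho)w=-\rho\phi$, and $\|\rho\phi\|_{H^{-2}}\le\|\rho\phi\|_-\lesssim N$. Pair this equation with $\bar w$. Since $\sigma k\gtrsim1$, the imaginary and real parts give
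\[
\|w\|^2\lesssim N\|w\|_{H^2},\qquad\|w\|_{H^2}^2\lesssim\tau^4\|w\|^2+N\big\||w|^2\big\|_{H^1}+N\|w\|_{H^2}.
\]
We have $\||w|^2\|_{H^1}\lesssim\|w\|_{L^\infty}\|w\|_{H^1}\lesssim\|w\|_{H^2}^{3/2}\|w\|^{1/2}$. By Young's inequality,
\[
\|w\|_{H^2}^2\lesssim(\tau^4+N^4)\|w\|^2+N\|w\|_{H^2}\lesssim(\tau+N)^5\|w\|_{H^2}.
\]
Finally, $|w(x)|\lesssim\|w\|_{H^2}$.
\end{proof}

\subsection{Born series}

Define the first Born term and the threshold frequency by
\[
u_1(x,k)=\langle\rho,\phi^2\rangle,\qquad\tau_0=\max\big\{1,(2C_0N)^{1/(2\epsilon)}\big\}.
\]
By Lemma \ref{lm:rho}, all moments of $\tau_0$ are finite.

\begin{lemma}\label{lm:Born}
For $\sigma\ge0$ and $\tau\ge\tau_0$, the operator $I-\mathcal K_\rho$ is invertible, and
\[
\tau^\alpha|u^s(x,k)-u_1(x,k)|\lesssim N^2\tau^{-\epsilon},\qquad|u^s(x,k)|\lesssim\tau^{\frac12-2\beta}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:op}(ii), the series $\sum_n\mathcal K_\rho^n$ converges, and its sum has norm at most $2$ with respect to $\|\cdot\|_+$. By \eqref{eq:LS} and parts (i) and (iii) of that lemma,
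\[
|u^s-u_1|=\big|\big\langle\rho\phi,(I-\mathcal K_\rho)^{-1}\mathcal H(\rho\phi)\big\rangle\big|\lesssim\tau^{-\beta}\|\rho\phi\|_-^2\lesssim N^2\tau^{2\gamma-3\beta},
\]
and $\alpha+2\gamma-3\beta\le-\epsilon$ by \eqref{eq:exp}. Similarly, $|u^s|\le2\|\rho\phi\|_-\|\phi\|_+\lesssim N\tau^{\gamma-2\beta}$, and $N\lesssim\tau^{2\epsilon}$.
\end{proof}

\section{The embedded eigenvalues}\label{sec:emb}

In this section $\sigma=0$, and we write $\lambda=\kappa^4$. The operator $\Delta^2+q$ can have positive eigenvalues even for $q\in C_0^\infty$; see \cite[Lemma 1]{DMS} and \cite[Section 7.1]{FSWY}. The proof of \cite[Theorem 4.1]{LW} does not exclude them, because Rellich's lemma does not apply to the evanescent part of a solution. Since the integrals in Theorem \ref{tm:main} start at $1$ rather than at $\tau_0$, we have to address them.

\subsection{Almost sure absence}

We show that an eigenvalue which persists along a line of potentials would survive until the potential is too small to produce it. For related results on the instability of embedded eigenvalues see \cite{AHS}. The use of Puiseux series below is classical; compare \cite{H}.

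Given $p,W\in X$, put $q_t=p+tW$. Let $\Sigma$ be the relatively closed set of all $(t,\lambda)\in\mathbb R\times(0,\infty)$ at which $I-\mathcal K_{q_t}$ is not invertible.

\begin{lemma}\label{lm:curve}
If $(t_0,\lambda_0)$ is a non-isolated point of $\Sigma$, then $\Sigma$ contains the graph of a real analytic function $\lambda(t)$, defined near $t_0$, with $\lambda(t_0)=\lambda_0$. For some $\psi\in H^2$ with $\|\psi\|=1$,
\begin{equation}\label{eq:HF}
t_0\lambda'(t_0)=\lambda_0-\|\Delta\psi\|^2-\langle p,|\psi|^2\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Near $(t_0,\lambda_0)$ in $\mathbb C^2$, invertibility fails exactly at the zeros of a holomorphic function $F$, the determinant of a finite-dimensional Schur complement. By Lemma \ref{lm:lossy},
\begin{equation}\label{eq:F}
F(t,\lambda)\ne0\quad\text{if }t\in\mathbb R\text{ and }\Im\lambda>0.
\end{equation}
In particular $F(t_0,\cdot)\not\equiv0$. By Puiseux's theorem, the zeros form finitely many branches $t=t_0\pm w^n$, $\lambda=\lambda_0+\sum_{j\ge1}c_jw^j$. The point is not isolated in $\Sigma$, so after a rotation of $w$ one branch has real $\lambda$ along a sequence $w\downarrow0$. All its coefficients $c_j$ are then real.

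Suppose that $c_j\ne0$ for some $j$ not divisible by $n$, and take the least such $j$. At $w=re^{\pm{\rm i}\pi/n}$, the parameter $t$ is real and $\Im\lambda=\pm c_jr^j\sin(\pi j/n)+O(r^{j+1})$. One of the signs contradicts \eqref{eq:F}. Hence this branch is a real power series $\lambda(t)$ in $t-t_0$.

Next, for real $\kappa$ the function $\psi=\Phi*f$, $f=qv$, in \eqref{eq:hom} decays exponentially with its derivatives. Indeed, $\Im\Phi(z)=-c\int_{\mathbb S^{d-1}}e^{{\rm i}\kappa\theta\cdot z}d\theta$ with $c>0$, so
\[
0=\Im\langle q,|v|^2\rangle=\Im\langle\bar f,\Phi*f\rangle=-c\int_{\mathbb S^{d-1}}|\hat f(\kappa\theta)|^2\,d\theta.
\]
Thus the Helmholtz part of $\psi$ has zero far-field pattern. By Rellich's lemma \cite{CK} it vanishes outside $B$, where only the evanescent part remains.

Take $t_j\to t_0$ with $t_j\ne t_0$, and null vectors $v_j$ at $(t_j,\lambda(t_j))$ with $\|v_j\|_{H^2}=1$. By compactness, a subsequence converges in $H^2$ to a nonzero null vector $v$ at $(t_0,\lambda_0)$. The corresponding solutions $\psi_j,\psi\in H^2$ of \eqref{eq:hom} satisfy
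\[
(\lambda(t_j)-\lambda_0)\int\psi_j\bar\psi\,dz=(t_j-t_0)\langle W,v_j\bar v\rangle.
\]
The $\psi_j$ are uniformly bounded and converge pointwise to $\psi\in L^1$. In $B$ this holds because $\psi_j=v_j$, and outside $B$ it follows from Lemma \ref{lm:Phi}. Dominated convergence gives $\lambda'(t_0)\|\psi\|^2=\langle W,|\psi|^2\rangle$. Pairing \eqref{eq:hom} with $\bar\psi$ and normalizing $\psi$, we obtain \eqref{eq:HF}.
\end{proof}

\begin{theorem}\label{tm:emb}
Almost surely, $I-\mathcal K_\rho$ is invertible for all real $\kappa\ge1$.
\end{theorem}

\begin{proof}
Choose $C_1\ge1$ such that $|\langle p,|\psi|^2\rangle|\le C_1\|p\|_X(\|\Delta\psi\|^2+\|\psi\|^2)$ for all $p\in X$ and $\psi\in H^2$. Given $M\in\mathbb N$, choose $\eta\in(0,\frac12)$ with $C_0(2M+1)\eta<\eta^{\beta/4}$, which is possible since $\beta<4$. We claim that $\Sigma\cap([0,1]\times[1,\infty))$ is finite whenever $\|p\|_X\le\eta/C_1$ and $\|W\|_X\le M$.

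By Lemma \ref{lm:op}(ii), $\Sigma$ does not meet $[0,2\eta]\times[\eta,\infty)$, and $\lambda$ is bounded on $\Sigma\cap\{0\le t\le1\}$. If the claim fails, the non-isolated points of $\Sigma$ with $2\eta\le t\le1$ and $\lambda+\eta\ge t$ form a nonempty compact set $S$. Take $(t_0,\lambda_0)\in S$ with $t_0$ minimal. Then $\lambda_0\ge\eta$, so $t_0>2\eta$. By \eqref{eq:HF},
\[
t_0\lambda'(t_0)\le\lambda_0+\eta-(1-\eta)\|\Delta\psi\|^2<\lambda_0+\eta.
\]
Thus $(\lambda(t)+\eta)/t$ has a negative derivative at $t_0$, and $(t,\lambda(t))\in S$ for $t$ slightly less than $t_0$. This contradiction proves the claim.

We may assume that $\rho$ is not almost surely zero. As a centered Gaussian vector in $X$, it has an almost surely convergent Karhunen--Lo\`eve expansion $\sum_jg_je_j$, with nonzero orthogonal $e_j$ and independent standard normal $g_j$. Write the $n$th partial sum as $\rho_n=R\Theta$, where $R=(g_1^2+\dots+g_n^2)^{1/2}$. The variable $R$ has a density and is independent of $(\Theta,\rho-\rho_n)$. Condition on this pair and apply the claim with $p=\rho-\rho_n$ and $W=M\Theta/\|\Theta\|_X$. On the event
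\[
\{\|\rho_n\|_X\le M,\ \|\rho-\rho_n\|_X\le\eta/C_1\},
\]
the conclusion of the theorem fails for only finitely many values of $R$, hence with probability zero. The union of these events over $M$ and $n$ has probability one.
\end{proof}

\subsection{An infinite second moment}

The following example is not used in the proof of Theorem \ref{tm:main}. It explains the truncation in part (i).

\begin{proposition}\label{pr:counter}
There is a potential satisfying Assumption \ref{as}, with $\mu=0$, such that $\int_1^3\mathbb E|u^s(x,k)|^2d\tau=\infty$ for $\sigma=0$ and every $x\in U$.
\end{proposition}

\begin{proof}
As in \cite{DMS,FSWY}, take a smooth $\psi>0$ with $\|\psi\|=1$ which, outside a small closed ball in $D$, is a multiple of the decaying fundamental solution of $4-\Delta$ with pole at the center. Then $V=16-\Delta^2\psi/\psi\in C_0^\infty(D)$ and $(\Delta^2+V)\psi=16\psi$. Let $\rho=gV$ with $g$ standard normal. Its covariance kernel is smooth, so Assumption \ref{as} holds with $\mu=0$.

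For $|g-1|\le1$ put $R_g(w)=(\Delta^2+gV-w)^{-1}$. Since $\delta_x\in H^{-2}$, the spectral theorem gives
\[
G_g(w):=\langle\delta_x,R_g(w)\delta_x\rangle=\int\frac{d\nu_g(\lambda)}{\lambda-w},\qquad\nu_g\ge0,\quad\int\frac{d\nu_g(\lambda)}{1+|\lambda|}\lesssim1.
\]
Let $w=16+{\rm i}\eta$ with $0<\eta\le1$. Then $\|R_g(w)\delta_x\|\lesssim\eta^{-1}$. Since $\nu_1(\{16\})\ge\psi(x)^2$, the resolvent identity yields
\[
\Im G_g(w)\ge\psi(x)^2\eta^{-1}-C|g-1|\eta^{-2}.
\]
For $g\neq1$ close to $1$, choose $\eta=2C|g-1|/\psi(x)^2$, so that $\Im G_g(w)\gtrsim\eta^{-1}$.

We have $G_g(\kappa^4)=-\Phi(0)-u^s$, with $u^s$ given by \eqref{eq:LS}. By Theorem \ref{tm:emb}, for almost every $g$ this function extends continuously from above to $[15,17]$. So $\nu_g$ has density $\pi^{-1}\Im G_g$ on $(15,17)$, and the Cauchy--Schwarz inequality gives
\[
\eta^{-1}\lesssim\int\frac{\eta\,d\nu_g(\lambda)}{(\lambda-16)^2+\eta^2}\lesssim\eta^{-1/2}\|G_g\|_{L^2(15,17)}+\eta.
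\]
Hence $\|G_g\|_{L^2(15,17)}^2\gtrsim|g-1|^{-1}$ for almost every $g$ near $1$, and its expectation is infinite. As $\Phi(0)$ is bounded for $\lambda\in[15,17]$, the assertion follows.
\end{proof}

\section{The inverse scattering problem}\label{sec:inv}

We return to arbitrary $\sigma\ge0$. In view of Lemma \ref{lm:Born}, only the first Born term remains to be studied. For $\tau\ge1$ put
\[
Y(\tau)=\tau^\alpha u^s(x,k),\qquad Y_1(\tau)=\tau^\alpha u_1(x,k).
\]

\subsection{The analysis of $u_1$}

Let $r=|z-x|$. By Lemma \ref{lm:Phi},
\[
Y_1(\tau)=\tau^{m/2}\langle\rho,f_\tau\rangle,\qquad f_\tau=e^{2{\rm i}\tau r}b_\tau,\qquad b_\tau=\zeta^2a_\tau(\cdot-x)^2,
\]
and the $b_\tau$ form a bounded set in $C_0^\infty(\mathbb R^d\setminus\{x\})$. For $b$ in any such set and each $\ell\ge0$,
\begin{equation}\label{eq:osc}
\|e^{{\rm i}tr}b\|_{H^{-\ell}}\lesssim(1+|t|)^{-\ell},\qquad t\in\mathbb R.
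\end{equation}
For integer $\ell$ and $|t|\ge1$, this follows by pairing with a function in $H^\ell$ and integrating by parts $\ell$ times, using $\nabla r\cdot\nabla e^{{\rm i}tr}={\rm i}te^{{\rm i}tr}$. The case $|t|<1$ is trivial, and interpolation gives the other values of $\ell$.

\begin{lemma}\label{lm:Q}
For $\tau\ge1$ we have $\|\tau^mQf_\tau-2^{-m}\mu f_\tau\|\lesssim\tau^{-1}$.
\end{lemma}

\begin{proof}
Put $L=(2\tau)^{-2}(1-\Delta)$. By Assumption \ref{as},
\[
\tau^mQ=2^{-m}\mu L^{-m/2}+\tau^mQ_1,
\]
where $Q_1$ is a fixed operator of order $-m-1$. By \eqref{eq:osc}, $\tau^m\|Q_1f_\tau\|\lesssim\tau^{-1}$. Since $|\nabla r|=1$, we have $(L-1)f_\tau=\tau^{-1}e^{2{\rm i}\tau r}\tilde b_\tau$, where the $\tilde b_\tau$ again form a bounded set. For $y>0$,
\[
|y^{-m/2}-1|\le|y^{-2}-1|=(y^{-1}+y^{-2})|y-1|.
\]
Plancherel's theorem and \eqref{eq:osc} with $\ell=2,4$ now give
\[
\|(L^{-m/2}-1)f_\tau\|\le\|(L^{-1}+L^{-2})(L-1)f_\tau\|\lesssim\tau^{-1}.\qedhere
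\]
\end{proof}

\begin{theorem}\label{tm:u1}
The function $\mathbb E|Y_1(\tau)|^2$ is bounded and tends to $T_d(x)$ as $\tau\to\infty$. Moreover,
\[
\lim_{K\to\infty}\frac1K\int_1^K|Y_1(\tau)|^2\,d\tau=T_d(x)\quad\mathbb P\text{-a.s.}
\]
\end{theorem}

\begin{proof}
For $\tau\ge t\ge1$, Lemma \ref{lm:Q} gives
\[
\mathbb E\big[Y_1(\tau)\overline{Y_1(t)}\big]=(\tau t)^{m/2}\langle Qf_\tau,\bar f_t\rangle=\Big(\frac t\tau\Big)^{m/2}\Big(2^{-m}\int\mu f_\tau\bar f_t\,dz+O(\tau^{-1})\Big),
\]
and the same identity holds without the conjugations. For $t=\tau$ the integral equals $\int\mu(z)|a_\tau(z-x)|^4dz$. The first assertion thus follows from Lemma \ref{lm:Phi}.

In general, the two integrals have phases $2(\tau\mp t)r$. By \eqref{eq:osc} with $\ell=1$, both expectations are $O((1+|\tau-t|)^{-1})$. Isserlis' formula for Gaussian moments gives
\[
\operatorname{Cov}\big(|Y_1(\tau)|^2,|Y_1(t)|^2\big)=\big|\mathbb E[Y_1(\tau)\overline{Y_1(t)}]\big|^2+\big|\mathbb E[Y_1(\tau)Y_1(t)]\big|^2\lesssim(1+|\tau-t|)^{-2}.
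\]
Hence $J(K)=\int_1^K|Y_1|^2d\tau$ satisfies $\operatorname{Var}(J(K)/K)\lesssim1/K$, while $\mathbb EJ(K)/K\to T_d(x)$. The variances are summable along $K=n^2$, so $J(n^2)/n^2\to T_d(x)$ almost surely. The full limit follows because $J$ is nondecreasing and $(n+1)^2/n^2\to1$.
\end{proof}

\subsection{The proof of Theorem \ref{tm:main}}

Unique solvability follows from \eqref{eq:LS}, by Lemma \ref{lm:lossy} if $\sigma>0$ and by Theorem \ref{tm:emb} if $\sigma=0$. In particular, $Y$ is almost surely continuous on $[1,\infty)$.

(i) Let $E_\tau$ be the event $\{\tau\ge\tau_0\}$, so that $\mathbb P(E_\tau)\to1$. Lemmas \ref{lm:rho} and \ref{lm:Born} give $\mathbb E[\mathbf 1_{E_\tau}|Y-Y_1|^2]\lesssim\tau^{-2\epsilon}$. The Gaussian variables $Y_1(\tau)$ have bounded fourth moments, so $\mathbb E[\mathbf 1_{E_\tau^c}|Y_1|^2]\to0$. By Theorem \ref{tm:u1},
\begin{equation}\label{eq:good}
\tau^{m+14-2d}\,\mathbb E\big[\mathbf 1_{\{\tau\ge\tau_0\}}|u^s(x,k)|^2\big]\longrightarrow T_d(x)\qquad\text{for every }\sigma\ge0,
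\end{equation}
and the left side is bounded for $\tau\ge1$.

Let $Z=|Y|$ if $\sigma>0$, and $Z=\tau^\alpha\min\{|u^s|,1\}$ if $\sigma=0$. On $E_\tau$ we have $Z\le|Y|$. By the second bound of Lemma \ref{lm:Born}, equality holds there once $\tau$ exceeds a deterministic constant. On $E_\tau^c$ we have $\tau+N\lesssim\tau_0$, so $Z\lesssim\tau_0^{\alpha+5}$; for $\sigma>0$ this uses Lemma \ref{lm:lossy}. As $\tau_0$ has all moments, $\mathbb E[\mathbf 1_{E_\tau^c}Z^2]$ is bounded and tends to zero by dominated convergence. Thus $\mathbb EZ^2$ is bounded and tends to $T_d(x)$. Averaging over $[1,K]$ proves (i).

(ii) Almost surely, $Y-Y_1$ is continuous on $[1,\infty)$ and tends to zero, by Lemma \ref{lm:Born}. Hence $K^{-1}\int_1^K|Y-Y_1|^2d\tau\to0$. Theorem \ref{tm:u1} and the triangle inequality in $L^2([1,K],d\tau/K)$ give \eqref{eq:path}.

(iii) As in \cite{LPS}, we begin by applying powers of the Laplacian. Let $\omega$ be the difference of two strengths with the same $T_d$ on $U$. Since $\Delta_x|x-z|^{-n}=n(n+2-d)|x-z|^{-n-2}$, we obtain
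\[
\int_D|x-z|^{-2(d-1)-2j}\omega(z)\,dz=0,\qquad x\in U,\quad j=0,1,2,\dots
\]
For fixed $x\in U$, the Weierstrass theorem shows that $|x-z|^{2(d-1)}e^{-|x-z|^2}$ is a uniform limit on $\overline D$ of polynomials in $|x-z|^{-2}$. Hence $e^{-|\cdot|^2}*\omega$ vanishes on $U$. This convolution is real analytic, so it vanishes on $\mathbb R^d$. Taking Fourier transforms gives $\omega=0$.\qed

\section{Conclusion}\label{sec:con}

For $m\in(d-1,d]$ and $d\le3$, the size of the biharmonic fundamental solution alone makes multiple scattering negligible at high frequency. Recovering the strength then reduces to one covariance computation, which is the same in both dimensions and for every damping coefficient. Since $T_d$ is continuous, applying \eqref{eq:path} on a countable dense subset of $U$ shows that a single realization determines $\mu$ almost surely, in lossy as well as lossless media.

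It remains open whether the truncation in the lossless case of Theorem \ref{tm:main}(i) can be dropped when $\mu\not\equiv0$. Proposition \ref{pr:counter} shows that a proof would have to use the nondegeneracy of the field to control the resolvent below the threshold $\tau_0$.

\end{document}
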